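\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[Convex distance and determinantal measures]{The convex distance inequality for sparsely generated determinantal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Talagrand's convex distance inequality, with a dimension-free constant, for determinantal measures whose kernels are generated by sparse vectors. The examples include Kalai's random hypertrees, volume sampling from sparse well-conditioned matrices, and all banded Hermitian kernels.
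\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}
The convex distance from a point $x\in\{0,1\}^n$ to a nonempty set $A\subseteq\{0,1\}^n$ is
\[
D(x,A):=\max_{\alpha\ge 0,\ |\alpha|\le 1}\ \min_{z\in A}\ \sum_{j:\,x_j\ne z_j}\alpha_j,
\]
where $|\cdot|$ is the Euclidean norm. We say that a random vector $X\in\{0,1\}^n$ satisfies the \emph{convex distance inequality with constant $C$} if
\begin{equation}\label{cdi}
\pp\{X\in A\}\,\pp\{D(X,A)\ge t\}\le e^{-t^2/C}\quad\text{for all $A$ and all $t\ge 0$.}
\end{equation}
Talagrand \cite{talagrand} proved this for independent coordinates, with $C=4$. Its best known consequence is that a convex $1$-Lipschitz function $F:\rr^n\to\rr$, with $F(X)$ having median $M$, obeys
\begin{equation}\label{convex}
\pp\{|F(X)-M|\ge t\}\le 4e^{-t^2/C}.
\end{equation}

The vector $X$, which we identify with a subset of $\{1,\ldots,n\}$, is \emph{determinantal} with kernel $K$ if $\pp\{S\subseteq X\}=\det(K_{ij})_{i,j\in S}$ for every $S$. All kernels in this paper are Hermitian, with $0\le K\le I$. These measures are strongly Rayleigh \cite{bbl}, and they satisfy bounded difference inequalities \cite{pp,ap}. Adamczak and Polaczyk \cite{ap} obtained \eqref{cdi} for one strongly Rayleigh family, that of Bernoulli variables conditioned on their sum. Whether all determinantal measures satisfy \eqref{cdi} with an absolute constant is, to our knowledge, open.

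We do not settle that question in full. We prove \eqref{cdi} with a constant that measures how well $K$ or $I-K$ can be generated by sparse vectors. This gives an affirmative answer, with no dependence on $n$, for several natural families. Three of them are described first. The general theorem follows, and the section ends with remarks on the method and on earlier work. All proofs are given in section \ref{proofs}.

\subsection{Random hypertrees}
Let $d\ge2$ and $\ell\ge d+2$. A \emph{$d$-dimensional hypertree} on $\ell$ vertices is a simplicial complex $T$ with complete $(d-1)$-skeleton, exactly $\binom{\ell-1}{d}$ faces of dimension $d$, no higher faces, and finite homology group $H_{d-1}(T;\mathbb Z)$. Kalai's generalization \cite{kalai} of Cayley's formula says that
\[
\pp(\{T\})=|H_{d-1}(T;\mathbb Z)|^2\,\ell^{-\binom{\ell-2}{d}}
\]
defines a probability measure. Let $X$ be the set of $d$-faces of a hypertree drawn from it.

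\begin{prop}\label{hyper}
For every $\ell$, the vector $X$ satisfies the convex distance inequality with constant $310(d+2)(d+3)$.
\end{prop}

\noindent As an application, consider the signed adjacency matrix $B(X)$ of the hypertree. This is the off-diagonal part of $\sum_{\eta\in X}(\partial\eta)(\partial\eta)^*$, where $\partial\eta$ is the boundary of the face $\eta$. Each face contributes its own $d(d+1)$ entries $\pm1$, so the operator norm $\|B(x)\|$ is a convex $\sqrt{d(d+1)}$-Lipschitz function of $x$. By \eqref{convex}, if $M$ is a median of $\|B(X)\|$, then
\[
\pp\bigl\{\bigl|\|B(X)\|-M\bigr|\ge t\bigr\}\le 4\exp\biggl(-\frac{t^2}{310\,d(d+1)(d+2)(d+3)}\biggr).
\]
The fluctuations are therefore bounded as $\ell\to\infty$. The bounded difference inequality of \cite{pp} only controls deviations of order $\ell^{d/2}$.

\subsection{Volume sampling from a sparse matrix}
Let $G$ be a nonzero $n\times m$ matrix, and let $K$ be the orthogonal projection onto its column space. When $G$ has rank $m$, the corresponding determinantal measure selects $m$ rows with probability proportional to the squared modulus of their determinant.

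\begin{prop}\label{volume}
Suppose that each row of $G$ has at most $q$ nonzero entries, and each column at most $r$. Let $\chi$ be the ratio of the largest to the smallest nonzero singular value of $G$. Then the determinantal measure with kernel $K$ satisfies the convex distance inequality with constant $310\,q(r+1)\chi^2$.
\end{prop}

\noindent Taking $G$ to be a coboundary matrix, we get a dimension-free inequality for Lyons' higher-dimensional spanning forests \cite{lyons09}, on any family of simplicial complexes with bounded degrees and a uniform spectral gap.

\subsection{Banded kernels}
The next result needs no assumption on the spectrum.

\begin{prop}\label{band}
If $K_{ij}=0$ whenever $|i-j|>k$, then the determinantal measure with kernel $K$ satisfies the convex distance inequality with constant $310(k+1)(k+2)$.
\end{prop}

\noindent This covers the finite sections of every stationary determinantal process on $\mathbb Z$ (see \cite{ls}) whose symbol is a trigonometric polynomial. The symbol may take both of the values $0$ and $1$.

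\subsection{The general theorem}
Let $Q$ be a positive semidefinite $n\times n$ matrix. For $w$ in the range of $Q$, put $\|w\|_Q:=|Q^{-1/2}w|$, the inverse being taken on that range. If $Q$ is a projection, then $\|w\|_Q=|w|$. Let $s(w)$ be the number of nonzero coordinates of $w$.

A \emph{cover} of $Q$ is a finite family $\mw$ of vectors in the range of $Q$ such that $\sum_{w\in\mw}ww^*\ge Q$. The \emph{load} of the cover is
\[
\max_{1\le j\le n}\ \sum_{w\in\mw:\ w_j\ne0}(1+s(w))\,\|w\|_Q^2.
\]

\begin{thm}\label{main}
Let $X$ be determinantal with kernel $K$. Suppose that one of $K$ and $I-K$ has a cover with load at most $\kappa$, where $\kappa\ge1$. Let $f$ and $g_1,\ldots,g_n\ge0$ be real functions on $\{0,1\}^n$ with
\begin{equation}\label{cert}
f(x)-f(y)\le\sum_{j:\,x_j\ne y_j}g_j(x)\quad\text{for all }x,y.
\end{equation}
Put $\Gamma:=\sum_jg_j^2$ and $\sigma^2:=\max_x\Gamma(x)$. Then the following hold.
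\begin{enumerate}
\item[$(i)$] $\var(f(X))\le 2\kappa\,\ee\Gamma(X)$.
\item[$(ii)$] For every $\theta\ge0$,
\[
\ee e^{\theta(f(X)-\ee f(X))}\le\exp(3\kappa\sigma^2\theta^2/2).
\]
\item[$(iii)$] If, in addition, changing one coordinate changes $f$ by at most $1$, then for $-1\le\theta\le0$,
\[
\ee e^{\theta(f(X)-\ee f(X))}\le\exp(4\kappa\sigma^2\theta^2).
\]
\item[$(iv)$] $X$ satisfies the convex distance inequality with constant $310\kappa$.
\end{enumerate}
\end{thm}

A projection kernel comes with a canonical cover. Suppose $K$ projects onto $V$. Almost surely, for each $i\notin X$ there is a nonzero vector of $V^\perp$ supported in $X\cup\{i\}$, unique up to scaling. Its support $C(i,X)$ is the \emph{fundamental circuit} of $i$. It is enough for these circuits to be short on average.

\begin{prop}\label{circuit}
If $K$ is a projection, then $I-K$ has a cover with load
\[
\max_j\ \ee\sum_{i\notin X:\ j\in C(i,X)}\bigl(1+|C(i,X)|\bigr).
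\]
\end{prop}

\noindent Some sparsity is needed for the theorem to be useful. For a generic projection of rank $n/2$, every nonzero vector of $V$ or $V^\perp$ has more than $n/2$ nonzero coordinates. Every cover then has load at least $n^2/8$, and part $(iv)$ is trivial.

\subsection{Independent coordinates}
Let $K$ be diagonal with entries $p_1,\ldots,p_n\in(0,1)$. The vectors $\sqrt{1-p_j}\,e_j$ form a cover of $I-K$. Each has one nonzero coordinate and $\|w\|_{I-K}=1$, so the load is $2$. Thus Theorem \ref{main} contains Talagrand's inequality on the cube, with a worse constant but uniformly in the $p_j$. Part $(i)$ becomes the usual one-sided consequence of the Efron--Stein inequality, again up to a constant.

\subsection{The method}
A determinantal measure is a marginal of $|\psi|^2$, for a unit vector $\psi$ in an exterior algebra (Lyons \cite{lyons03}). Each vector of the cover gives a short linear relation among the coordinates of $\psi$. The proof has three steps.
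\begin{enumerate}
\item The relations show that the tilted vector $e^{\theta f/2}\psi$ has small energy. Each relation is centered at the \emph{smallest} value of $f$ that it involves. This is why the one-sided hypothesis \eqref{cert} is enough.
\item A dissipative evolution removes the energy, and changes the mean of $f$ only slightly.
\item The limiting distribution is stochastically dominated by $|\psi|^2$ and has almost as many points, so the two can be coupled closely.
\end{enumerate}
The outcome is a direct bound on the logarithmic derivative of the moment generating function, which we integrate as in Chatterjee \cite{chatterjee}. No logarithmic Sobolev inequality is used.

The second step follows the pattern of the semigroup argument of Otto and Villani \cite{ov}; see Carlen and Maas \cite{cm} for transport inequalities in a fermionic setting. The passage from a bound of this kind to Gaussian tails is familiar from the transportation--information inequalities of Guillin, L\'eonard, Wu and Yao \cite{glwy}. The third step adapts the induction of Feder and Mihail \cite{fm}.

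\subsection{Concentration under dependence}
Talagrand's inequalities have been extended to dependent variables under mixing conditions (Samson \cite{samson}) and under the Dobrushin condition (Paulin \cite{paulin}). Conditions of Dobrushin type are unsuitable for projection kernels, where each coordinate is a function of the others.

For strongly Rayleigh measures, Pemantle and Peres \cite{pp} proved Gaussian concentration of Hamming-Lipschitz functions, and Hermon and Salez \cite{hs} proved a modified logarithmic Sobolev inequality. The closest work to ours is \cite{ap}. It treats \eqref{cert} for all strongly Rayleigh measures when the weights $g_j$ are constant. For weights depending on $x$, it requires a reversible flip-swap walk with a modified logarithmic Sobolev inequality, in which every coordinate changes at a bounded rate from every state. Such a walk is constructed there for conditioned Bernoulli variables. Our argument does not need one.

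\section{Proofs}\label{proofs}
We derive the three examples first. We then set up the exterior algebra, and prove Proposition \ref{circuit} and Theorem \ref{main}.

\vskip.1in
\noindent{\bf Proof of Proposition \ref{hyper}.}
Let $\partial_k$ be the $k$th boundary map of the full simplex on $\ell$ vertices. By \cite{lyons09}, $X$ is determinantal, and its kernel $K$ is the projection onto the range of $\partial_d^*$. The standard identities
\[
\partial_d\partial_{d+1}=0,\qquad \partial_d^*\partial_d+\partial_{d+1}\partial_{d+1}^*=\ell I
\]
show that $I-K=\ell^{-1}\partial_{d+1}\partial_{d+1}^*$. Hence the vectors $\ell^{-1/2}\partial\tau$, with $\tau$ ranging over the $(d+1)$-faces, form a cover of $I-K$. Each has $d+2$ nonzero coordinates and squared norm $(d+2)/\ell$. A $d$-face lies in $\ell-d-1$ of the faces $\tau$, so the load is at most $(d+2)(d+3)$. Apply part $(iv)$ of Theorem \ref{main}. \hfill$\Box$

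\vskip.2in
\noindent{\bf Proof of Proposition \ref{volume}.}
Scale $G$ so that its smallest nonzero singular value is $1$. Then $GG^*\ge K$, so the columns of $G$ form a cover of $K$. Each has norm at most $\chi$, and the load is at most $q(r+1)\chi^2$. \hfill$\Box$

\vskip.2in
\noindent{\bf Proof of Proposition \ref{band}.}
For $\varepsilon>0$, the Cholesky factor of $K+\varepsilon I$ vanishes outside the band $0\le i-j\le k$. Taking a subsequential limit as $\varepsilon\to0$ gives $K=LL^*$, with $L$ supported in the same band. Each column $w$ of $L$ satisfies $ww^*\le K$. It therefore lies in the range of $K$ and has $\|w\|_K\le1$. Every row and column of $L$ has at most $k+1$ nonzero entries, so the columns form a cover of $K$ with load at most $(k+1)(k+2)$. \hfill$\Box$

\vskip.2in
\noindent{\bf Notation from exterior algebra.}
The facts recalled here are standard; see \cite{lyons03}. Let $E$ be a finite ordered set. The exterior algebra $\Lambda(\cc^E)$ has an orthonormal basis indexed by the subsets of $E$. We write $\Phi(T)$ for the coordinates of a vector $\Phi$, and let functions of $T$ act by multiplication. Inner products are linear in the second argument.

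For $u\in\cc^E$, let $a(u)$ be the adjoint of the map $\Phi\mapsto u\wedge\Phi$. Then $\|a(u)\|=|u|$, and
\begin{equation}\label{ann}
(a(u)\Phi)(T)=\sum_{j\notin T}\epsilon(T,j)\,\bar u_j\,\Phi(T+j),
\end{equation}
where $T+j:=T\cup\{j\}$ and $\epsilon(T,j)=\pm1$.

If $V\subseteq\cc^E$ is a subspace, let $\psi_V$ be the wedge product of an orthonormal basis of $V$. Then $\mu_V(\{T\}):=|\psi_V(T)|^2$ is the determinantal measure whose kernel is the projection onto $V$. It is carried by sets of size $\dim V$. Also, $a(u)\psi_V=0$ for $u\perp V$.

\vskip.2in
\noindent{\bf Proof of Proposition \ref{circuit}.}
For each set $W$ of size $\dim V+1$, define the vector $w^W$ by
\[
\langle w^W,u\rangle=(u\wedge\psi_V)(W)\quad\text{for all }u\in\cc^n.
\]
It is supported in $W$ and is orthogonal to $V$. Since $\|u\wedge\psi_V\|=|(I-K)u|$, we have $\sum_Ww^W(w^W)^*=I-K$. Moreover,
\[
|w^W|^2=\sum_{i\in W}|\psi_V(W\setminus\{i\})|^2=\pp\{X\subseteq W\}.
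\]
Almost surely, for every $i\notin X$ the vector $w^{X+i}$ is nonzero, so its support is $C(i,X)$. Substituting these facts in the definition of the load gives the formula. \hfill$\Box$

\vskip.2in
The proof of the theorem uses the following domination property.

\begin{lmm}\label{dom}
Let $V\subseteq\cc^E$ be a subspace, and let $\md$ be a family of subsets of $E$ closed under taking subsets. Then for every $\Phi\in\Lambda(V)$,
\[
\sum_{T\in\md}|\Phi(T)|^2\ge\mu_V(\md)\,\|\Phi\|^2.
\]
\end{lmm}

\noindent{\bf Proof.}
We use induction on $|E|$. If $V=\cc^E$, then either $\mu_V(\md)=0$ or $\md$ contains all sets, and there is nothing to prove. This includes the case $E=\emptyset$.

Otherwise, let $Y$ have law $\mu_V$ and put $q=\mu_V(\md)$. Since $|E\setminus Y|$ is a positive constant,
\[
\sum_j\pp\{Y\in\md,\ j\notin Y\}=q\sum_j\pp\{j\notin Y\}.
\]
So there is a $j$ with $p:=\pp\{j\in Y\}<1$ and $q_0:=\pp\{Y\in\md\mid j\notin Y\}\ge q$. If $p=0$, then $V\subseteq\cc^{E\setminus\{j\}}$, and the induction hypothesis applies directly.

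Suppose $p>0$. The normalized projection of $e_j$ onto $V$ has the form
\[
v=\sqrt p\,e_j+\sqrt{1-p}\,v',
\]
where $v'$ is a unit vector orthogonal to $e_j$ and to $V_1:=V\cap e_j^\perp$. We have $V=V_1\oplus\cc v$. Put $V_0:=V_1\oplus\cc v'$. Expanding $\psi_V=v\wedge\psi_{V_1}$ shows that $Y\setminus\{j\}$ has law $\mu_{V_0}$ given $j\notin Y$, and law $\mu_{V_1}$ given $j\in Y$. Let $q_1:=\pp\{Y\in\md\mid j\in Y\}$.

Write $\Phi=\Phi_0+v\wedge\Phi_1$ with $\Phi_0,\Phi_1\in\Lambda(V_1)$. Then
\[
\Phi=\bigl(\Phi_0+\sqrt{1-p}\,v'\wedge\Phi_1\bigr)+\sqrt p\,e_j\wedge\Phi_1.
\]
The vector in parentheses lies in $\Lambda(V_0)$. Apply the induction hypothesis to it with the family $\{T\not\ni j:T\in\md\}$, and to $\Phi_1$ with the family $\{T\not\ni j:T+j\in\md\}$. This gives
\begin{align*}
\sum_{T\in\md}|\Phi(T)|^2&\ge q_0\bigl(\|\Phi_0\|^2+(1-p)\|\Phi_1\|^2\bigr)+pq_1\|\Phi_1\|^2\\
&=q_0\|\Phi_0\|^2+q\|\Phi_1\|^2\ \ge\ q\|\Phi\|^2,
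\end{align*}
as required. \hfill$\Box$

\vskip.2in
\noindent{\bf Proof of Theorem \ref{main}.}
The complement of $X$ is determinantal with kernel $I-K$, and all four assertions are invariant under complementation. We may thus assume that $\mw$ is a cover of $Q:=I-K$.

\vskip.1in
\noindent\emph{Step 1: Dilation to a projection.}
Let $E=\{1,\ldots,2n\}$. Call the first $n$ coordinates visible and the others hidden. Put
\[
V:=\{(K^{1/2}y,Q^{1/2}y):y\in\cc^n\},\qquad Jy:=(Q^{1/2}y,-K^{1/2}y).
\]
Then $J$ is an isometry of $\cc^n$ onto $V^\perp$, and the visible block of the projection onto $V$ is $K$. Write $\psi=\psi_V$, and let $\tilde X$ have law $\mu_V$. Then $|\tilde X|=n$, and the visible part of $\tilde X$ has the law of $X$. We regard $f$, $g_j$ and $\Gamma$ as functions on subsets of $E$ that ignore the hidden coordinates, and write $\ee f$ for $\ee f(X)$.

Let $\uu$ consist of the vectors $JQ^{-1/2}w$ for $w\in\mw$, together with the image under $J$ of an orthonormal basis of $\ker Q$. A vector of the first kind has visible part $w$ and norm $\|w\|_Q$. A vector of the second kind has visible part zero. Let $S_u$ be the visible support of $u\in\uu$, and let $P$ be the projection onto $V^\perp$. The hypotheses give $\uu\subseteq V^\perp$ and
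\begin{equation}\label{frame}
\sum_{u\in\uu}uu^*\ge P,\qquad \sum_{u:\,j\in S_u}(1+|S_u|)|u|^2\le\kappa\quad(1\le j\le n).
\end{equation}

Write $b_u=a(u)$, take an orthonormal basis $z_1,\ldots,z_n$ of $V^\perp$, and define
\[
H:=\sum_{u\in\uu}b_u^*b_u,\qquad N:=\sum_{i=1}^na(z_i)^*a(z_i).
\]
The operator $a(u)^*a(u)$ is positive and depends linearly on $uu^*$. So \eqref{frame} implies
\begin{equation}\label{gap}
H\ge N.
\end{equation}
In a wedge basis adapted to $V\oplus V^\perp$, the operator $N$ counts the factors from $V^\perp$. Hence its eigenvalues are nonnegative integers, its kernel is $\Lambda(V)$, and $Nb_u=b_u(N-I)$. Likewise, if $Z$ denotes multiplication by $|T|$, then $Zb_u=b_u(Z-I)$.

\vskip.1in
\noindent\emph{Step 2: Centering at the minimum.}
For $u\in\uu$ and $T\subseteq E$, put
\[
c_u(T):=\min\bigl(\{f(T)\}\cup\{f(T+i):i\in S_u\}\bigr),\qquad \Gamma_u:=\sum_{i\in S_u}g_i^2.
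\]
The function $c_u$ ignores the hidden coordinates. Suppose $x=T$, or $x=T+j$ with $u_j\ne0$. Then $f(x)$ is one of the values in this minimum. A minimizer differs from $x$ in at most two visible coordinates, both in $S_u$. By \eqref{cert},
\begin{equation}\label{osc}
0\le f(x)-c_u(T)\le\sqrt{2\Gamma_u(x)}.
\end{equation}
Under the extra assumption of part $(iii)$, we also have
\begin{equation}\label{osc2}
f(x)-c_u(T)\le2,\qquad f(T)-c_u(T)\le1.
\end{equation}

For a real function $\varphi$, define
\[
(R_u^\varphi\Phi)(T):=\sum_{j\notin T:\ u_j\ne0}\epsilon(T,j)\,\bar u_j\,\varphi\bigl(f(T+j)-c_u(T)\bigr)\,\Phi(T+j).
\]
Suppose $|\varphi(s)|\le\lambda s$ for all the differences $s$ occurring in \eqref{osc}. We claim that for every $\Phi\in\Lambda(\cc^E)$,
\begin{equation}\label{key}
\sum_u\|R_u^\varphi\Phi\|^2\le2\kappa\lambda^2\langle\Phi,\Gamma\Phi\rangle.
\end{equation}
By \eqref{osc}, the term of $R_u^\varphi\Phi$ with a given visible index $j$ has norm at most $\lambda|u_j|\,\|\sqrt{2\Gamma_u}\,\Phi\|$. Let $u'$ be the hidden part of $u$. The terms with hidden indices add up to $a(u')\bigl(\varphi(f-c_u)\Phi\bigr)$, whose norm is at most $\lambda|u'|\,\|\sqrt{2\Gamma_u}\,\Phi\|$. The triangle and Cauchy--Schwarz inequalities now give
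\[
\|R_u^\varphi\Phi\|^2\le2\lambda^2(1+|S_u|)|u|^2\langle\Phi,\Gamma_u\Phi\rangle.
\]
Summing over $u$ and using \eqref{frame} proves \eqref{key}.

Write $R_u$ for $R_u^\varphi$ when $\varphi(s)=s$. By \eqref{ann},
\begin{equation}\label{comm}
b_u(f\Phi)=c_u\,b_u\Phi+R_u\Phi.
\end{equation}
Now take $\Phi=(f-\ee f)\psi$. This vector has degree $n$ and is orthogonal to $\psi$, which spans the degree $n$ part of $\Lambda(V)$. It is therefore orthogonal to $\ker N$. Since $b_u\psi=0$, equations \eqref{gap}, \eqref{comm} and \eqref{key} yield
\[
\var(f(X))=\|\Phi\|^2\le\langle\Phi,N\Phi\rangle\le\sum_u\|R_u\psi\|^2\le2\kappa\,\ee\Gamma(X).
\]
This is part $(i)$.

\vskip.1in
\noindent\emph{Step 3: The energy controls the mean.}
Let $\Phi$ be any unit vector of degree $n$, and put $\nu:=\langle\Phi,N\Phi\rangle$. We show that
\begin{equation}\label{up}
\langle\Phi,f\Phi\rangle-\ee f\le4\sigma\sqrt{\kappa\nu},
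\end{equation}
and that, under the extra assumption of part $(iii)$,
\begin{equation}\label{down}
\ee f-\langle\Phi,f\Phi\rangle\le4\sigma\sqrt{\kappa\nu}+\nu.
\end{equation}

For an operator $O$ on $\Lambda(\cc^E)$, define
\[
\ml O:=\sum_u\Bigl(b_u^*Ob_u-\tfrac12b_u^*b_uO-\tfrac12Ob_u^*b_u\Bigr).
\]
Let $\rho_t$ be the solution of the linear equation
\[
\frac{d}{dt}\tr(\rho_tO)=\tr(\rho_t\,\ml O)\ \text{ for all }O,\qquad\rho_0=\Phi\Phi^*.
\]
An evolution of this form preserves positivity and trace \cite{lindblad}. Thus each $\rho_t$ is positive semidefinite with trace $1$.

The commutation relations of Step 1 give $\ml N=\ml Z=-H$. Put $y(t)=\tr(\rho_tN)$ and $h(t)=\tr(\rho_tH)$. Then $y'=-h\le-y$ by \eqref{gap}, so $y(t)\le\nu e^{-t}$. It follows that
\[
\int_0^\infty h\,dt=\nu,\qquad \int_0^\infty e^{t/2}h\,dt=\nu+\frac12\int_0^\infty e^{t/2}y\,dt\le2\nu.
\]
By the Cauchy--Schwarz inequality,
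\begin{equation}\label{length}
\int_0^\infty\sqrt h\,dt\le2\sqrt\nu.
\end{equation}

Next, \eqref{comm} shows that for every vector $\Xi$,
\[
\langle\Xi,(\ml f)\Xi\rangle=\sum_u\langle b_u\Xi,(f-c_u)b_u\Xi\rangle-\operatorname{Re}\sum_u\langle b_u\Xi,R_u\Xi\rangle.
\]
The first sum is nonnegative. When \eqref{osc2} holds, it is at most $\langle\Xi,H\Xi\rangle$. Write $\rho_t=\sum_i\Xi_i\Xi_i^*$, and estimate the second sum by \eqref{key} and the Cauchy--Schwarz inequality over the pairs $(i,u)$. We obtain
\begin{equation}\label{speed}
-\sigma\sqrt{2\kappa h(t)}\ \le\ \frac{d}{dt}\tr(\rho_tf)\ \le\ \sigma\sqrt{2\kappa h(t)}+h(t),
\end{equation}
where only the upper bound needs the extra assumption.

Let $\rho_\infty$ be a limit point of $\rho_t$ as $t\to\infty$. Then $\tr(\rho_\infty N)=0$ and $\tr(\rho_\infty Z)=n-\nu$. Let $Y$ be a random subset of $E$ whose law is the diagonal of $\rho_\infty$. The range of $\rho_\infty$ lies in $\Lambda(V)$. Applying Lemma \ref{dom} to its eigenvectors shows that $Y$ is stochastically dominated by $\tilde X$. By Strassen's theorem \cite{strassen}, there is a coupling with $Y\subseteq\tilde X$. In this coupling,
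\[
\ee|\tilde X\setminus Y|=n-\ee|Y|=\nu.
\]
By \eqref{cert}, $|f(\tilde X)-f(Y)|\le\sigma|\tilde X\setminus Y|^{1/2}$. Hence
\[
|\tr(\rho_\infty f)-\ee f|\le\sigma\sqrt\nu.
\]
Integrate \eqref{speed} using \eqref{length}, and add this bound. Since $1+2\sqrt{2\kappa}\le4\sqrt\kappa$, we get \eqref{up} and \eqref{down}.

\vskip.1in
\noindent\emph{Step 4: Exponential moments.}
Let $m(\theta):=\ee e^{\theta f(X)}$ and $\Phi_\theta:=m(\theta)^{-1/2}e^{\theta f/2}\psi$. This is a unit vector of degree $n$, and
\[
\langle\Phi_\theta,f\Phi_\theta\rangle=m'(\theta)/m(\theta).
\]
Subtracting $m(\theta)^{-1/2}e^{\theta c_u/2}b_u\psi=0$ from $b_u\Phi_\theta$ gives
\[
b_u\Phi_\theta=R_u^\varphi\Phi_\theta,\qquad\text{where }\varphi(s)=1-e^{-\theta s/2}.
\]
Put $\nu_\theta:=\langle\Phi_\theta,N\Phi_\theta\rangle$. By \eqref{gap}, $\nu_\theta\le\sum_u\|R_u^\varphi\Phi_\theta\|^2$.

If $\theta\ge0$, then \eqref{key} holds with $\lambda=\theta/2$, so $\nu_\theta\le\kappa\sigma^2\theta^2/2$. By \eqref{up},
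\[
\frac{m'(\theta)}{m(\theta)}-\ee f\le2\sqrt2\,\kappa\sigma^2\theta\le3\kappa\sigma^2\theta.
\]
Integration from $0$ proves part $(ii)$.

Now suppose that $-1\le\theta\le0$ and that \eqref{osc2} holds. Since $e^r-1\le2r$ on $[0,1]$, we may take $\lambda=|\theta|$. Then $\nu_\theta\le2\kappa\sigma^2\theta^2$, and \eqref{down} gives
\[
\ee f-\frac{m'(\theta)}{m(\theta)}\le4\sqrt2\,\kappa\sigma^2|\theta|+2\kappa\sigma^2\theta^2\le8\kappa\sigma^2|\theta|.
\]
Integration proves part $(iii)$.

\vskip.1in
\noindent\emph{Step 5: The convex distance.}
Fix $A$ and write $D(x)=D(x,A)$. We use two properties of $D$, as in Boucheron, Lugosi and Massart \cite{blm}. First, $D$ satisfies \eqref{cert} with $\sigma\le1$: take $g(x)$ to be a maximizing $\alpha$. Second, by the minimax theorem,
\[
D(x)^2=\min_\pi\sum_j\pi\{z:z_j\ne x_j\}^2,
\]
where $\pi$ ranges over probability measures on $A$. So changing one coordinate changes $D^2$ by at most $1$.

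We may assume that $t>0$ and that both probabilities in \eqref{cdi} are positive. Write
\[
\pp\{X\in A\}=e^{-L_1},\qquad\pp\{D(X)\ge t\}=e^{-L_2}.
\]
The two events are disjoint, so $L_1+L_2\ge\log4$.

Let $M$ be a median of $D(X)$, and put $f=\min(D,M)^2$. This function satisfies the hypotheses of part $(iii)$ with $\sigma\le2M$. It vanishes on $A$, and $\ee f\ge M^2/2$. Taking $\theta=-1/(64\kappa)$, we get
\[
e^{-L_1}\le\ee e^{\theta f(X)}\le\exp\Bigl(\frac{\theta M^2}{2}+16\kappa M^2\theta^2\Bigr)=\exp\Bigl(-\frac{M^2}{256\kappa}\Bigr).
\]
Thus $M\le16\sqrt{\kappa L_1}$.

A mean and a median differ by at most the standard deviation, so part $(i)$ gives $\ee D(X)\le M+\sqrt{2\kappa}$. Part $(ii)$ and Markov's inequality give $t\le\ee D(X)+\sqrt{6\kappa L_2}$. Combining the three bounds,
\[
\frac{t}{\sqrt\kappa}\le16\sqrt{L_1}+\sqrt{6L_2}+\sqrt2\le\biggl(\sqrt{262}+\sqrt{\frac{2}{\log4}}\biggr)\sqrt{L_1+L_2}.
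\]
The constant in parentheses is less than $17.4$, and $17.4^2<310$. Hence $L_1+L_2\ge t^2/(310\kappa)$, which is part $(iv)$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ap} R.~Adamczak and B.~Polaczyk. Concentration inequalities for some negatively dependent binary random variables. arXiv:2108.12636.

\bibitem{bbl} J.~Borcea, P.~Br\"and\'en and T.~M.~Liggett. Negative dependence and the geometry of polynomials. {\it J. Amer. Math. Soc.} {\bf 22} (2009), 521--567.

\bibitem{blm} S.~Boucheron, G.~Lugosi and P.~Massart. On concentration of self-bounding functions. {\it Electron. J. Probab.} {\bf 14} (2009), 1884--1899.

\bibitem{cm} E.~A.~Carlen and J.~Maas. An analog of the 2-Wasserstein metric in non-commutative probability under which the fermionic Fokker--Planck equation is gradient flow for the entropy. {\it Comm. Math. Phys.} {\bf 331} (2014), 887--926.

\bibitem{chatterjee} S.~Chatterjee. Stein's method for concentration inequalities. {\it Probab. Theory Related Fields} {\bf 138} (2007), 305--321.

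\bibitem{fm} T.~Feder and M.~Mihail. Balanced matroids. {\it Proc. 24th ACM Symposium on Theory of Computing} (1992), 26--38.

\bibitem{glwy} A.~Guillin, C.~L\'eonard, L.~Wu and N.~Yao. Transportation-information inequalities for Markov processes. {\it Probab. Theory Related Fields} {\bf 144} (2009), 669--695.

\bibitem{hs} J.~Hermon and J.~Salez. Modified log-Sobolev inequalities for strong-Rayleigh measures. {\it Ann. Appl. Probab.} {\bf 33} (2023), 1501--1514.

\bibitem{kalai} G.~Kalai. Enumeration of $\mathbb Q$-acyclic simplicial complexes. {\it Israel J. Math.} {\bf 45} (1983), 337--351.

\bibitem{lindblad} G.~Lindblad. On the generators of quantum dynamical semigroups. {\it Comm. Math. Phys.} {\bf 48} (1976), 119--130.

\bibitem{lyons03} R.~Lyons. Determinantal probability measures. {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 98} (2003), 167--212.

\bibitem{lyons09} R.~Lyons. Random complexes and $\ell^2$-Betti numbers. {\it J. Topol. Anal.} {\bf 1} (2009), 153--175.

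\bibitem{ls} R.~Lyons and J.~E.~Steif. Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. {\it Duke Math. J.} {\bf 120} (2003), 515--575.

\bibitem{ov} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. {\it J. Funct. Anal.} {\bf 173} (2000), 361--400.

\bibitem{paulin} D.~Paulin. The convex distance inequality for dependent random variables, with applications to the stochastic travelling salesman and other problems. {\it Electron. J. Probab.} {\bf 19} (2014), no.~68.

\bibitem{pp} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures. {\it Combin. Probab. Comput.} {\bf 23} (2014), 140--160.

\bibitem{samson} P.-M.~Samson. Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. {\it Ann. Probab.} {\bf 28} (2000), 416--461.

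\bibitem{strassen} V.~Strassen. The existence of probability measures with given marginals. {\it Ann. Math. Statist.} {\bf 36} (1965), 423--439.

\bibitem{talagrand} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 81} (1995), 73--205.

\end{thebibliography}
\end{document}
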